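\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\dSt}{\mathrm{dSt}}
\newcommand{\dArt}{\mathrm{dArt}}
\newcommand{\CC}{\mathrm{CoisCorr}^{s}_{n}}
\newcommand{\ALG}{\mathfrak{ALG}}
\newcommand{\alg}{\mathfrak{alg}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
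\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title[Coisotropic Correspondences as a Morita Category]
{Shifted Coisotropic Correspondences as a Higher Morita Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haugseng, Melani and Safronov that
$s$-shifted Poisson stacks and iterated coisotropic correspondences form a
symmetric monoidal $(\infty,n)$-category, which has duals provided that
higher Morita categories do. We obtain it as the Morita
$(\infty,n)$-category of a single symmetric monoidal $\infty$-category, the
opposite of that of $(s-n)$-shifted Poisson stacks and Poisson morphisms. We
also show that the Morita $n$-fold Segal space is complete when the unit is
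initial, which makes the description of the spaces of objects and morphisms
unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Composing Coisotropic Correspondences}
A coisotropic correspondence between Poisson manifolds $X$ and $Y$ is a
submanifold of $X\times Y$ that is coisotropic for $\pi_X-\pi_Y$.
Weinstein~\cite{We} showed that two of these can be composed when they meet
transversely. Derived algebraic geometry removes the need for
transversality. Shifted Poisson and coisotropic structures on derived stacks
were defined in \cite{CPTVV}, and their intersections were studied in
\cite{MS2}, where it is also observed that \emph{affine} coisotropic
correspondences are the morphisms in a Morita category of Poisson algebras.

For general stacks there is a difficulty: the algebra $\cP_X$ that carries
the Poisson structure of $X$ lives in an $\infty$-category $\cM_X$ that
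varies with $X$. Haugseng, Melani and Safronov~\cite{HMS} form a Morita
category for each $X$, and assemble these by a theory of iterated spans with
coefficients. Most of their work goes into making $X\mapsto\cP_X$ a functor
into the result.

\subsection{Coalgebras in Poisson Stacks}
We reverse the order of these two steps. We first assemble the
$\infty$-categories of Poisson algebras, by an ordinary Grothendieck
construction, and then form one Morita category.

Consider the case $n=1$. A stack is a coalgebra for the cartesian product in
exactly one way, a bicomodule is a span, and the cotensor product of
bicomodules is their fibre product. Now pass to $(s-1)$-shifted Poisson
stacks and Poisson morphisms. A coalgebra is a stack $X$ together with a lift
of $\cP_X$ to an associative algebra in $\bP_s$-algebras. By Poisson
additivity, this is an $s$-shifted Poisson structure. A bicomodule is a span
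$X\leftarrow Z\to Y$ together with a lift of $\cP_Z$ to a bimodule in
$\bP_s$-algebras, and this is a coisotropic correspondence. Thus the Morita
construction produces the spans as well as the structures on them.

\subsection{Overview of Results}
A symmetric monoidal $(\infty,n)$-category \emph{has duals} if its objects
are dualizable and its $i$-morphisms have left and right adjoints for
$0<i<n$. All its objects are then fully dualizable. The main theorem of
\cite{HMS} involves the following hypothesis, stated as a conjecture in
\cite[\S2.5]{HMS}.

\begin{assumption}\label{ass}
If $\cW$ is a symmetric monoidal $\infty$-category compatible with geometric
realizations, then the Morita $(\infty,n)$-category of $\bE_n$-algebras in
$\cW$, as defined in \cite{H17}, has duals.
\end{assumption}

The analogous statement for models built from factorization algebras is
proved in \cite{GS,SSS}; see also \cite{BV}. Our goal is a new proof of the
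theorem of \cite{HMS}:

\begin{thm}[See Theorems \ref{thm:cells} and \ref{thm:duals}]\label{thm:main}
For all $n\geq1$ and $s\in\mathbb Z$, the $s$-shifted Poisson stacks are the
objects of a symmetric monoidal $(\infty,n)$-category $\CC$ in which the
$i$-morphisms are the $i$-fold coisotropic correspondences. Under
Assumption~\ref{ass}, $\CC$ has duals.
\end{thm}

Given the Cobordism Hypothesis \cite{Cob}, each such stack then yields a
framed extended TQFT with values in $\CC$.

Spans with coefficients do not appear in the proof. We therefore need neither
the spans with local systems of \cite{H18}, nor \cite[\S\S2.3--2.4]{HMS}, nor
the appendix of \cite{HMS} on twisted arrows and bifibrations. In their place
we use one observation about restriction of scalars
(Proposition~\ref{propn:apex}). The comparison of cospans with bimodules from
\cite[\S2.6]{HMS} gets a direct proof without auxiliary operads. In
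\cite{HMS} the identification of the space of objects depends on a second
conjecture, on completeness, and we prove the case of it that is needed. Two
short steps follow the earlier arguments and are included in full: base
change for $\cP_X$, and the passage of duals to a pullback.

We depart from \cite{HMS} in one convention. We give the Poisson bracket a
weight, where they twist $\cP_X$ by an ind-object. Lemma~\ref{lem:usual}
checks that this gives the usual Poisson and coisotropic structures, and
Remark~\ref{rmk:twist} gives the reason for the change. The simplification
does not depend on it.

\section{Categorical Preliminaries}
We recall higher Morita categories in \S\ref{sec:morita} and prove our
completeness result in \S\ref{sec:complete}. We then describe iterated
bimodules in two situations: for coproducts in \S\ref{sec:cospans}, and in a
monoidal fibration in \S\ref{sec:fib}.

\subsection{Review of Higher Morita Categories}\label{sec:morita}
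Let $\cW$ be a symmetric monoidal $\infty$-category. We write $\Alg(\cW)$ for
the $\infty$-category of associative algebras, and $\Bimod(\cW)$ for that of
triples $(A,M,B)$ with $M$ an $(A,B)$-bimodule. Both are symmetric monoidal
under the componentwise tensor product. We use two standard facts
\cite[\S4.3.3]{HA}:
\begin{itemize}
\item The functor $\partial\colon\Bimod(\cW)\to\Alg(\cW)^{\times2}$ is a
cartesian fibration. Its cartesian morphisms, the \emph{restrictions of
scalars}, are those that are equivalences on underlying modules.
\item The fibre over $(A,B)$ is monadic over $\cW$, with free objects
$A\otimes w\otimes B$.
\end{itemize}

We say that $\cW$ \emph{has relative tensor products} if every two-sided bar
construction $M\otimes A^{\otimes\bullet}\otimes N$ has a colimit
$M\otimes_AN$, and this is preserved by tensoring with any object. (These are
the ``good relative tensor products'' of \cite{H17}.) An algebra in $\cW$ for
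the generalized operad $\Delta^{\op}_{/[r]}$ consists of algebras $A_{ii}$
and bimodules $A_{ij}$, for $0\le i\le j\le r$, with coherent maps
$A_{ij}\otimes_{A_{jj}}A_{jl}\to A_{il}$. It is \emph{composite} if these
maps are equivalences. Let $\ALG_1(\cW)_r$ be the $\infty$-category of
composite algebras. For $r=0,1$ it is $\Alg(\cW)$ and $\Bimod(\cW)$.

\begin{thm}[{\cite[\S\S4--5]{H17}}]\label{thm:morita}
Suppose $\cW$ has relative tensor products. Then $\ALG_1(\cW)$ is a category
object in symmetric monoidal $\infty$-categories with relative tensor
products, which are computed componentwise. Iterating gives an $n$-uple
category object $\ALG_n(\cW)$, symmetric in its $n$ directions. The
underlying $n$-fold Segal space $\alg_n(\cW)$ of $\ALG_n(\cW)^{\simeq}$ is
symmetric monoidal under $\otimes$. These constructions are natural in
symmetric monoidal functors that preserve relative tensor products.
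\end{thm}

The iterative form is made explicit in \cite{H23} for $\cW$ compatible with
geometric realizations. This covers the general case, since $\cW$ embeds,
preserving relative tensor products, in the presheaves that take colimits of
bar constructions to limits. The \emph{Morita $(\infty,n)$-category} of $\cW$
is the completion of $\alg_n(\cW)$.

For a sequence $\varepsilon$ of $0$'s and $1$'s, let $\cW_\varepsilon$ be the
result of applying $\Alg$ for each $0$ and $\Bimod$ for each $1$. An
\emph{$i$-cube} of $\cW$ is an object of $\Bimod^i\Alg^{n-i}(\cW)$. It has
two faces in each of the first $i$ directions, and these form its
\emph{boundary}. By the construction of underlying $n$-fold Segal spaces
\cite[Proposition 4.12]{H18}, an $i$-morphism $\alpha\to\beta$ of
$\alg_n(\cW)$ is an $i$-cube with a prescribed boundary. This boundary
consists of $\alpha$, $\beta$ and degenerate cubes on their iterated sources
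and targets.

\subsection{Completeness}\label{sec:complete}
The following is the part of the completeness conjecture of
\cite[\S2.5]{HMS} that concerns $\alg_n$. The statement on $\pi_0$ goes back
to Scheimbauer \cite[\S3.2.9]{Sch}.

\begin{propn}\label{propn:complete}
If $\cW$ has relative tensor products and its unit is initial, then
$\alg_n(\cW)$ is complete.
\end{propn}
\begin{proof}
Let $n=1$. An algebra is the free module on the unit, so it is initial among
its left modules and among its right modules. Every $(A,B)$-bimodule $M$
therefore receives unique module maps $A\to M\leftarrow B$. If $M$ is
invertible, then $M\otimes_B-$ and $-\otimes_AM$ are equivalences of module
categories. They preserve initial objects, so both maps are equivalences.

Since $\Map_B(w\otimes B,B)\simeq\Map(w,B)$, the algebra $B$ is the
endomorphism algebra of the right module $B$. By \cite[\S4.7.1]{HA},
restriction of scalars $\phi\mapsto{}_\phi B$ thus identifies
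$\Map_{\Alg}(A,B)$ with the space of $(A,B)$-bimodules $M$ equipped with an
equivalence of right modules $B\simeq M$. As $B$ is initial, such an
equivalence is unique if it exists. So $\phi\mapsto{}_\phi B$ is an inclusion
of components of the space of bimodules, and its image contains the
invertible ones. The map $A\to{}_\phi B$ is $\phi$. Hence the invertible
bimodules correspond exactly to the equivalences $\phi$, which is
completeness.

If the unit of $\cW$ is initial, so are those of $\Alg(\cW)$ and, by
restriction of scalars, of $\Bimod(\cW)$. Thus all the Segal spaces
$\alg_1(\cW_\varepsilon)$ are complete. Each Segal space
$\alg_n(\cW)_{1,\dots,1,\bullet,0,\dots,0}$ is a finite limit of these and of
constant ones, so it is complete too.
\end{proof}

\subsection{Cospans as Bimodules}\label{sec:cospans}
Let $\cB$ be an $\infty$-category with finite colimits, made symmetric
monoidal by the coproduct. Let $\Sigma^r$ be the poset of nonempty intervals
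$[i,j]\subseteq[r]$ under inclusion. Call $x\colon\Sigma^r\to\cB$
\emph{cocartesian} if $x_{ij}\amalg_{x_{jj}}x_{jl}\to x_{il}$ is an
equivalence for all $i\le j\le l$. The functors
$\Sigma^{r_1}\times\dots\times\Sigma^{r_n}\to\cB$ that are cocartesian in
each variable form an $n$-uple Segal space. Its underlying $n$-fold Segal
space is $\Cospan_n(\cB)=\mathrm{Span}_n(\cB^{\op})$, whose $i$-morphisms
have both adjoints for $0<i<n$ \cite[Theorem 12.4]{H18}.

\begin{propn}[{cf.\ \cite[\S2.6]{HMS}}]\label{propn:cospans}
Relative tensor products in $\cB$ exist and are given by pushouts, and
$\Cospan_n(\cB)\simeq\alg_n(\cB)$. In particular $\alg_n(\cB)$ has duals.
\end{propn}
\begin{proof}
The formula $(i_0\le\dots\le i_k)\mapsto([i_0,i_1],\dots,[i_{k-1},i_k])$
defines a functor of ordinary categories from $\Delta^{\op}_{/[r]}$ to the
cocartesian operad $(\Sigma^r)^{\amalg}$ of \cite[\S2.4.3]{HA}. It preserves
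inert maps and is natural in $[r]$. Composing it with $x^{\amalg}$ gives
\[\theta_r\colon\Fun(\Sigma^r,\cB)\to\Alg_{\Delta^{\op}_{/[r]}}(\cB).\]
The functor $\theta_0$ is an equivalence by
\cite[Proposition 2.4.3.9]{HA}. The functor $\theta_1$ is a map of cartesian
fibrations over $\cB\times\cB$, given over $(X,Y)$ by
$\cB_{X\amalg Y/}\to\Bimod_{X,Y}(\cB)$. Both sides are monadic over $\cB$ and
the free objects $X\amalg Z\amalg Y$ are preserved. So $\theta_1$ is an
equivalence by \cite[Corollary 4.7.3.16]{HA}.

Every bar construction therefore comes from a diagram $M\leftarrow A\to N$.
It is the double mapping cylinder
\[M\amalg A^{\amalg\bullet}\amalg N\simeq
M\amalg_A(\Delta^1_\bullet\otimes A)\amalg_AN .\]
As $\Delta^1$ is contractible, its colimit is $M\amalg_AN$, and this is
preserved by $Z\amalg-$. It follows that $\theta_rx$ is composite exactly
when $x$ is cocartesian. So $\theta$ restricts to a map of category objects,
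which is an equivalence because $\theta_0$ and $\theta_1$ are. It identifies
the componentwise tensor product with the coproduct, so we may iterate it $n$
times. Finally, each object $X$ is self-dual, by means of the cospan
$\emptyset\to X\leftarrow X\amalg X$ and its reverse.
\end{proof}

In particular, an $i$-cube of $\cB$ is a functor $(\Sigma^1)^i\to\cB$. We
call its value at the terminal object its \emph{apex}.

\subsection{Bimodules in a Monoidal Fibration}\label{sec:fib}
Let $F$ be a functor from $\cB$ to symmetric monoidal $\infty$-categories. By
\cite[Theorem 2.4.3.18]{HA} this is the same as a lax symmetric monoidal
functor $\cB^{\amalg}\to\mathrm{Cat}_\infty^{\times}$. It therefore
classifies a cocartesian fibration $\cF^{\otimes}\to\cB^{\amalg}$ of
symmetric monoidal $\infty$-categories (see \cite{Sh} for ordinary
categories). The objects of $\cF$ are pairs $(X,A)$ with $A\in F(X)$. Writing
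$A|_Z$ for the transport of $A$ along a map $X\to Z$, we have
\begin{align}
(X,A)\otimes(Y,B)&\simeq(X\amalg Y,\ A|_{X\amalg Y}\otimes B|_{X\amalg Y}),
\label{eq:tensor}\\
\colim_j\,(X_j,A_j)&\simeq(X,\ \colim_jA_j|_X),\qquad X=\colim_jX_j.
\label{eq:colim}
\end{align}
The second formula holds whenever $\cB$ and the $F(X)$ have colimits of the
given shape and transport preserves them \cite[\S4.3.1]{HTT}.

Componentwise transport takes algebras to algebras, by the cancellation
property of cocartesian morphisms. Hence each
$\cF_\varepsilon\to\cB_\varepsilon$ is again a cocartesian fibration of
symmetric monoidal $\infty$-categories, and transport commutes with faces and
degeneracies. The fibre over the constant diagram at $Z$ is
$F(Z)_\varepsilon$.

\begin{propn}\label{propn:apex}
Let $x$ be an $i$-cube of $\cB$ with apex $Z$, and let $b$ be a lift of its
boundary to $\cF$. Transport along $x\to\mathrm{const}_Z$ identifies the
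space of $i$-cubes of $\cF$ over $x$ with boundary $b$ with the space of
$i$-cubes of $F(Z)$ with boundary $b|_Z$.
\end{propn}
\begin{proof}
Call a morphism of cubes $u\colon x\to y$ \emph{good} if the square of spaces
\[
\begin{tikzcd}
\{\text{lifts of }x\}\arrow{r}{u_!}\arrow{d}&\{\text{lifts of }y\}\arrow{d}\\
\{\text{lifts of }\partial x\}\arrow{r}{u_!}&\{\text{lifts of }\partial y\}
\end{tikzcd}
\]
is cartesian. We must show that $x\to\mathrm{const}_Z$ is good.

First take any cocartesian fibration of symmetric monoidal
$\infty$-categories, and let $u\colon x\to y$ be a restriction of scalars
between bimodules in the base. We claim that $u$ is good. Fix a lift $b$ of
$\partial x$. Consider the space of morphisms over $u$ whose boundary is the
cocartesian morphism $b\to u_!b$ and which are equivalences on underlying
modules. The last condition holds exactly when the morphism is cocartesian.
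So such a morphism is determined by its source, an arbitrary lift of $x$ with
boundary $b$. The same condition holds exactly when the morphism is a
restriction of scalars. Since $u$ is one as well, the morphism is also
determined by its target, an arbitrary lift of $y$ with boundary $u_!b$. This
proves the claim.

Next let $u\colon x\to y$ be a morphism of $i$-cubes of $\cB$ that is a
restriction of scalars in one direction. Write the cube as $I\times Q$, where
$I$ is the interval in that direction. Fix a lift $c$ of $y$. For a union of
faces $K$, let $\Phi(K)$ be the fibre over $c|_K$ of the transport map from
lifts of $x|_K$ to lifts of $y|_K$. The claim, applied to the fibrations
$\cF_\varepsilon\to\cB_\varepsilon$, gives
$\Phi(I\times Q')\simeq\Phi(\partial I\times Q')$ for every face $Q'$ of $Q$,
including $Q$ itself. Since $\Phi$ takes unions to fibre products, the same
holds for $Q'=\partial Q$. Thus
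\[\Phi(\partial(I\times Q))\simeq
\Phi(\partial I\times Q)\times_{\Phi(\partial I\times\partial Q)}
\Phi(I\times\partial Q)\simeq\Phi(\partial I\times Q)\simeq\Phi(I\times Q),\]
and $u$ is good.

Finally, let $x^j$ be the $i$-cube obtained from $x$ by replacing its first
$j$ arguments by $[0,1]$. In the factorization
$x=x^0\to x^1\to\dots\to x^i=\mathrm{const}_Z$, the $j$th map is a
restriction of scalars in the $j$th direction. Composites of good morphisms
are good.
\end{proof}

\section{The Higher Category of Coisotropic Correspondences}
The geometric input is collected in \S\ref{sec:formal} and
\S\ref{sec:poisson}. We construct $\CC$ and prove Theorem~\ref{thm:main} in
\S\ref{sec:main}.

\subsection{Formal Localization}\label{sec:formal}
Fix a field $k$ of characteristic zero. Let $\dSt$ be the $\infty$-category
of derived stacks, and $\dArt$ the full subcategory of derived Artin stacks
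locally of finite presentation, which is closed under finite limits. We
enlarge the universe when necessary.

For $X\in\dSt$ and a point $\Spec A\to X_{\dR}$ of its de Rham stack, put
$S=\Spec A^{\mathrm{red}}$ and $X_A=X\times_{X_{\dR}}\Spec A$. The de Rham
algebras
\[\bD_X(A)=\mathrm{DR}(S/\Spec A)\longrightarrow\cP_X(A)=\mathrm{DR}(S/X_A)\]
form prestacks of graded mixed commutative algebras on $X_{\dR}$
\cite[\S2]{CPTVV}. Let $\cM_X$ be the $\infty$-category of $\bD_X$-modules in
prestacks of graded mixed complexes on $X_{\dR}$. A map $Z\to X$ induces a
symmetric monoidal, colimit-preserving restriction functor $\cM_X\to\cM_Z$
and a map $\cP_X|_Z\to\cP_Z$.

Let $\cM_{\CAlg}\to\dSt^{\op}$ be the fibration that \S\ref{sec:fib}
associates to $X\mapsto\CAlg(\cM_X)$. The algebras $\cP_X$ form a section
$\cP$ of it. By \eqref{eq:tensor} and \eqref{eq:colim}, $\cM_{\CAlg}$ has
finite colimits and its tensor product is the coproduct. The next argument is
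that of \cite[\S3]{MS2} and \cite[\S3.1]{HMS}.

\begin{propn}\label{propn:P}
The functor $\cP\colon\dArt^{\op}\to\cM_{\CAlg}$ preserves finite colimits.
\end{propn}
\begin{proof}
The initial object is preserved because $(\Spec k)_A=\Spec A$. For
$W=X\times_ZY$ we must show, by \eqref{eq:colim}, that $\cP_W$ is the pushout
of the restrictions of $\cP_X\leftarrow\cP_Z\to\cP_Y$. This can be checked at
each point $\Spec A\to W_{\dR}$, and after forgetting mixed structures. By
\cite[Proposition 2.2.7]{CPTVV} there is a natural equivalence of graded
algebras
\begin{equation}\label{eq:sym}
\cP_X(A)\simeq\Sym_{A^{\mathrm{red}}}(\bL_{S/X_A}[-1]),
\end{equation}
with generators in weight $1$. The cotangent complex of $X_{\dR}$ vanishes,
so $\bL_{S/X_A}$ is the cofibre of $\bL_X|_S\to\bL_{S/\Spec A}$. The claim
follows because the cotangent complex takes fibre products to pushouts, and
cofibres and $\Sym$ preserve pushouts.
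\end{proof}

\subsection{Poisson and Coisotropic Structures}\label{sec:poisson}
Write $k(j)$ for $k$ placed in weight $j$. The realization of a graded mixed
complex is $|E|=\prod_{w\ge0}E(w)$, and its Tate realization is
$|E|^t=\colim_j|E\otimes k(j)|$. A bivector on $X$ lowers weights in $\cP_X$
by up to $2$. Accordingly, we let $\bP_m$ denote the operad of unital Poisson
algebras with bracket of degree $1-m$ \emph{and weight $-2$}. The forgetful
functors
\[\Alg_{\bP_m}(\cM_X)\to\CAlg(\cM_X)\to\cM_X\]
are symmetric monoidal, commute with restriction, and create geometric
realizations. The unit of $\Alg_{\bP_m}(\cM_X)$ is initial.

We use the following results, the second only for comparison with the usual
definitions.
\begin{enumerate}
\item[(A)] \emph{Poisson additivity} \cite[Theorem 2.22]{Sa}. There is a
natural symmetric monoidal equivalence
$\Alg_{\bP_{m+1}}(\cM_X)\simeq\Alg(\Alg_{\bP_m}(\cM_X))$ over
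$\CAlg(\cM_X)$. Negating the bracket corresponds to taking the opposite
algebra.
\item[(B)] \emph{Polyvectors} (\cite{Me}, \cite[Theorems 4.5 and 4.15]{MS1},
\cite[Corollary 3.8]{Sa}). The space of lifts of a commutative algebra to a
$\bP_{s+1}$-algebra is the Maurer--Cartan space of its $s$-shifted
$p$-vectors, $p\ge2$. The same holds, with relative polyvectors, for lifts of
a morphism of commutative algebras to an algebra and a left module in
$\bP_s$-algebras.
\end{enumerate}
The references state these for brackets of weight zero, but the weight plays
no role in the proofs. These use explicit bar and cobar constructions, in
which $m$ enters only through tensor powers of the invertible object $k[1-m]$
that twists the bracket. Replacing it by $k(2)[1-m]$ changes no formula and
no sign. In (A), the Harrison complex $\mathrm{coLie}(A[1])[m-1]$, whose
enveloping algebra gives the additivity functor, is tensored with $k(-2)$. In
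(B), a $p$-vector accounts for $p-1$ brackets. So the $p$th component of a
Maurer--Cartan element lies in $|\Pol^p\otimes k(2p-2)|$, where $\Pol^p$ is
the graded mixed complex of $p$-vectors.

\begin{defn}
An \emph{$s$-shifted Poisson stack} is an $X\in\dArt$ with a lift of $\cP_X$
to $\Alg_{\bP_{s+1}}(\cM_X)$. A \emph{coisotropic structure} on a map
$Z\to X$ in $\dArt$ is a lift of the $\cP_X|_Z$-module $\cP_Z$ from
$\CAlg(\cM_Z)$ to $\Alg_{\bP_s}(\cM_Z)$.
\end{defn}

\begin{lemma}\label{lem:usual}
These are the usual Poisson and coisotropic structures: they form the
Maurer--Cartan spaces of the Tate polyvectors of $X$ and of $Z\to X$, as in
\cite[\S3.1]{CPTVV} and \cite[Theorem 2.7]{MS2}.
\end{lemma}
\begin{proof}
By \eqref{eq:sym}, the algebras $\cP_X$ and $\cP_Z$ lie in weights $\ge0$,
and the cotangent complexes of $\bD_X\to\cP_X$ and $\cP_X|_Z\to\cP_Z$ are
induced from weight $1$. The complexes of $p$-vectors of these two maps
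therefore lie in weights $\geq-p$. So does the complex of relative
$p$-vectors, which is the fibre of a map between them. Hence
$|\Pol^p\otimes k(j)|\to|\Pol^p|^t$ is an equivalence for $j\ge p$. Since
$2p-2\ge p$ for $p\ge2$, the result follows from (B).
\end{proof}

\begin{remark}\label{rmk:twist}
In \cite{CPTVV,MS2,HMS} the bracket has weight zero, and $\cP_X$ is instead
tensored with the ind-object $k(\infty)=\{k(0)\to k(1)\to\cdots\}$. Granted
the twisted form of Proposition~\ref{propn:P}, as stated in
\cite[\S3.1]{HMS}, the proofs below apply word for word in that setting.

We avoid the twist because it does not commute with relative tensor products
if these are formed in ind-objects. For example, take
$\mathbb G_a=*\times_{B\mathbb G_a}*$. At the base point $\cP_{B\mathbb G_a}$
is an exterior algebra $k[\eta]$ with $\eta$ of degree $1$. The functor
$\mathrm{Hom}(k,-)$ on ind-objects preserves colimits, so it takes the
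pushout of the twisted algebras to $k\otimes_{k[\eta]}k\simeq k[x]$. It takes
$\cP_{\mathbb G_a}\otimes k(\infty)$ to $k[[x]]$.
\end{remark}

A \emph{coisotropic correspondence} between $s$-shifted Poisson stacks is a
span $X\leftarrow Z\to Y$ with a coisotropic structure on $Z\to X\times Y$
for $\pi_X-\pi_Y$. By Proposition~\ref{propn:P} and (A), this is a lift of
the cospan $\cP_X|_Z\to\cP_Z\leftarrow\cP_Y|_Z$ to a bimodule in
$\Alg_{\bP_s}(\cM_Z)$ between the two given algebras. The iterated version is
specified in \cite[\S3.3]{HMS} as an iterated span with coefficients. Written
out, it is the following.

\begin{defn}\label{defn:iterated}
Put $m=s-n+1$. For $0\le i\le n$ we define \emph{$i$-fold coisotropic
correspondences} inductively. Each has an underlying $i$-fold span in
$\dArt$, with apex $Z$, and an associated $i$-morphism of
$\alg_n(\Alg_{\bP_m}(\cM_Z))$.

For $i=0$ we take $s$-shifted Poisson stacks $Z$, regarding $\cP_Z$ as an
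object of $\Alg^n(\Alg_{\bP_m}(\cM_Z))$ by (A). Let $\alpha$ and $\beta$ be
$(i-1)$-fold coisotropic correspondences, with common source and target if
$i>1$. An $i$-fold coisotropic correspondence from $\alpha$ to $\beta$
consists of:
\begin{enumerate}
\item an $i$-fold span between their underlying spans, with apex $Z$;
\item an $i$-morphism $\alpha|_Z\to\beta|_Z$ in
$\alg_n(\Alg_{\bP_m}(\cM_Z))$ lifting the $i$-fold cospan in $\CAlg(\cM_Z)$
obtained by applying $\cP$ to this span and restricting to $Z$.
\end{enumerate}
\end{defn}

For $i=1$ this is the previous notion, since
$\Alg^{n-1}\Alg_{\bP_m}\simeq\Alg_{\bP_s}$ by (A).

\subsection{The Morita Category of Poisson Stacks}\label{sec:main}
Keep $m=s-n+1$, and let $\cM_{\bP}\to\dSt^{\op}$ be the fibration that
\S\ref{sec:fib} associates to $X\mapsto\Alg_{\bP_m}(\cM_X)$. Products in
$\dSt$ commute with totalizations. So \eqref{eq:tensor} and \eqref{eq:colim}
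show that $\cM_{\bP}$ is compatible with geometric realizations, and that the
symmetric monoidal functor $\cM_{\bP}\to\cM_{\CAlg}$ preserves them. By
Propositions~\ref{propn:cospans} and~\ref{propn:P}, the functor $\cP$ is
symmetric monoidal and preserves relative tensor products. Hence the pullback
\begin{equation}\label{eq:V}
\begin{tikzcd}
\cV\arrow{r}\arrow{d}&\cM_{\bP}\arrow{d}\\
\dArt^{\op}\arrow{r}{\cP}&\cM_{\CAlg}
\end{tikzcd}
\end{equation}
of symmetric monoidal $\infty$-categories has relative tensor products, and
the projections preserve them. In all four corners the unit is initial.
Concretely, $\cV^{\op}$ is the $\infty$-category of $(s-n)$-shifted Poisson
stacks and Poisson morphisms.

\begin{defn}
We set $\CC:=\alg_n(\cV)$.
\end{defn}

The functors $\cW\mapsto\cW_\varepsilon$ preserve limits. By the Segal
condition, $\alg_n$ therefore takes \eqref{eq:V} to a pullback:
\begin{equation}\label{eq:pb}
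\CC\simeq\alg_n(\dArt^{\op})\times_{\alg_n(\cM_{\CAlg})}\alg_n(\cM_{\bP}).
\end{equation}

\begin{thm}\label{thm:cells}
$\CC$ is a symmetric monoidal $(\infty,n)$-category. Its space of objects is
the space of $s$-shifted Poisson stacks, and for $i\le n$ its space of
$i$-morphisms is the space of $i$-fold coisotropic correspondences. The
tensor product is the product of Poisson stacks. Composition is given by
fibre products of stacks and relative tensor products of Poisson algebras.
\end{thm}
\begin{proof}
The first statement follows from Theorem~\ref{thm:morita} and
Proposition~\ref{propn:complete}. By \eqref{eq:pb} and
Proposition~\ref{propn:cospans}, an $i$-morphism is an $i$-fold span $x$ in
$\dArt$ together with a lift of $\cP(x)$ to $\alg_n(\cM_{\bP})$. We show by
induction on $i$ that transport to the apex $Z$ of $x$ identifies these data
with those of Definition~\ref{defn:iterated}.

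For $i=0$ the lift lies in the fibre
$\Alg^n(\Alg_{\bP_m}(\cM_Z))\simeq\Alg_{\bP_{s+1}}(\cM_Z)$, so it is an
$s$-shifted Poisson structure. For $i>0$ fix the source $\alpha$ and the
target $\beta$. This fixes the boundary of the lift. Apply
Proposition~\ref{propn:apex} to $\cM_{\bP}$ and to $\cM_{\CAlg}$. Since the
forgetful functor commutes with transport, we find that the lifts of $\cP(x)$
with this boundary are the same as the lifts of $\cP(x)|_Z$ to an
$i$-morphism $\alpha|_Z\to\beta|_Z$ of $\alg_n(\Alg_{\bP_m}(\cM_Z))$, as
required.

The last two statements are \eqref{eq:tensor} and \eqref{eq:colim}, the
latter applied to bar constructions.
\end{proof}

\begin{thm}\label{thm:duals}
Under Assumption~\ref{ass}, $\CC$ has duals. In particular, every $s$-shifted
Poisson stack is fully dualizable.
\end{thm}
\begin{proof}
All terms of \eqref{eq:pb} are complete by
Proposition~\ref{propn:complete}. The factor $\alg_n(\dArt^{\op})$ has duals
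by Proposition~\ref{propn:cospans}, and $\alg_n(\cM_{\bP})$ has duals by the
assumption. We conclude as in \cite[\S2.1]{HMS}. An object in a limit of
symmetric monoidal $\infty$-categories is dualizable if its images are
\cite[Proposition 4.6.1.11]{HA}. For a morphism in an $(\infty,2)$-category,
the space of coherent adjunctions in which it is the left (or right) adjoint
is contractible if it is such an adjoint, and empty otherwise
\cite[Theorem 4.4.18]{RV}. This space is a fibre of a map of corepresentable
functors, so its formation commutes with pullbacks. Hence a morphism in a
pullback has adjoints if its images do. Applying this to the iterated mapping
categories of \eqref{eq:pb} gives adjoints for all $i$-morphisms with
$0<i<n$.
\end{proof}

\end{document}
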